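\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\veps}{\varepsilon}
\newcommand{\tu}{\tilde{u}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\diam}{\operatorname{diam}}

\title[The conformal structure theorem for paper surfaces]
{A length--area proof of the conformal structure theorem for paper surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
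A short proof is given of the theorem of de~Carvalho and Hall on
extending the complex structure of a paper surface across an isolated
singular point. It consists of one application of the Cauchy--Schwarz
inequality to the level sets of an explicit function, and requires no
structure theory for the scar. The same inequality shows that one of
the two terms in the integral criterion is superfluous, and gives a
modulus of continuity for conformal charts.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{paper surface} is a closed surface $S$ made from a finite union
$P$ of plane polygons by gluing together pairs of boundary segments, of
which there may be infinitely many. The image $G$ of $\partial P$ is the
\emph{scar}. The Euclidean structure of $P$ gives $S$ a complex structure
except at certain \emph{singular points} of the scar, and the problem is
to decide whether these points can be given charts too. Surfaces of this
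kind carry generalized pseudo-Anosov maps~\cite{ugpa}, and were studied
systematically by de~Carvalho and Hall in~\cite{dCH}.

For $q\in G$, let $m(q;r)$ be the length of the part of $\partial P$
which lies over the ball of radius $r$ about $q$ in the scar, and let
$n(q;r)$ be the number of points of the scar at distance $r$ from $q$.
This article gives a new proof of the following theorem of~\cite{dCH},
in its full generality.

\bigskip
\noindent\textbf{Conformal Structure Theorem (Theorem~\ref{thm:main})}
\,\, \emph{At an isolated singular point $q$ for which
$\int_0 \mathrm{d}r/(m(q;r)+r\,n(q;r))$ diverges, the complex structure
has exactly one extension.}
\bigskip

The argument shows that the term $r\,n(q;r)$ can be deleted from the
integral (Corollary~\ref{cor:m-only}). It also recovers the quantitative
information which the original proof provides at~$q$.

\bigskip
\noindent\textbf{Modulus of continuity (Theorem~\ref{thm:modcont})}
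\,\, \emph{A conformal chart at $q$ has a modulus of continuity there
which is given explicitly in terms of $\int\mathrm{d}r/m(q;r)$.}
\bigskip

The proof in~\cite{dCH}, which draws on constructions
in~\cite{EaGa,ugpa}, surrounds $q$ with nested annuli and estimates their
modules. To build the annuli one needs to know that the scar is locally a
dendrite, and that almost every radius avoids its vertices. The regions
they bound are then cut into unions of trapezoids, whose areas are
differentiated, and the distance across each annulus is bounded below by
an induction on crossings of the scar. The sequel~\cite{dCH2} treats
non-isolated singularities with more elaborate systems of annuli. More
recently, Vasconcelos~\cite{Vas} has obtained quasisymmetric
uniformizations for a special class of paper spheres by metric methods.
That class excludes the tight horseshoe, to which the theorem above
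applies. The proofs in~\cite{dCH,dCH2} are the only earlier ones known to
the author.

No annuli are constructed here. A point near $\partial P$ is described by
a boundary point $x$ and a height $t$, and everything is deduced from the
function
\[
u \;=\; (\text{distance in the scar from $q$ to the image of $x$}) \;+\; t.
\]
Off the scar, the level set $\{u=r\}$ is the graph of a $1$-Lipschitz
function over a subset of $\partial P$ of length exactly $m(q;r)$. If $q$
corresponded conformally to a hole of radius $a>0$, then every ray
leaving the hole would meet this level set, whose image would therefore
have length at least $2\pi a$. The length--area inequality then bounds
$\int_0\mathrm{d}r/m(q;r)$ by a finite area. It never matters whether the
level sets are connected, or what they bound, and this is why the
topology of the scar drops out.

The length--area method is classical, and its use here follows Ahlfors's
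criterion for parabolicity~\cite{Ah}. The collar which supplies the
coordinates $(x,t)$ is that of~\cite{dCH}. The disks used there are, up
to a scaling of $t$, sublevel sets of the \emph{maximum} of the two terms
in $u$. The contribution of this article is to take their \emph{sum}, and
to measure its level sets directly. None of the lemmas or theorems
of~\cite{dCH} is used as a step in the proof. The topological
classification, global modulus of continuity and dynamical application
in that paper are separate results, and are not treated.

\medskip
Section~\ref{sec:background} records the classical facts which are
needed, and Section~\ref{sec:schemes} the definitions. The whole of the
proof is in Section~\ref{sec:cxstructure}. The two complements are in
Section~\ref{sec:modcont}.

\section{Background}
\label{sec:background}

Apart from Riemann's removable singularity theorem, the only result from
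function theory needed for the main proof is the classification of
annuli (see~\cite{FK}, \S IV.6).

\begin{thm}[Uniformization of annuli]
\label{thm:annulus}
A Riemann surface homeomorphic to an open annulus is conformally
isomorphic to $\{z\in\C: a<|z|<b\}$ for some $0\le a<b\le\infty$.
\end{thm}

The next theorem~\cite{Ba} is used only in Section~\ref{sec:modcont}.

\begin{thm}[Banach's indicatrix]
\label{thm:banach}
If $g$ is a continuous real function on a compact interval, then
$r\mapsto\#g^{-1}(r)$ is measurable, and its integral over $\R$ is the
total variation of $g$.
\end{thm}

\section{Paper-folding schemes}
\label{sec:schemes}

The terminology is that of~\cite{dCH}.

\begin{defns}[Paper-folding scheme, paper surface, scar]
Let $P\subset\C$ be a union of finitely many disjoint closed polygonal
disks, with its path metric $d_P$. (Distances are allowed to be
infinite.) A \emph{segment pairing} matches the points of two segments in
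$\partial P$ by an isometry which reverses the boundary orientation. A
\emph{paper-folding scheme} $(P,\cP)$ is given by a collection $\cP$ of
segment pairings whose segments have disjoint interiors and cover almost
all of $\partial P$.

A \emph{chain} is a finite sequence of points of $P$. A step between
paired points costs nothing, and any other step costs its $d_P$-length.
The infimum of the costs of chains joining two points is a semi-metric on
$P$. Identifying points at semi-distance zero gives a metric space
$(S,d_S)$ and a projection $\Pi\colon P\to S$. If $S$ is a closed
topological surface, it is called a \emph{paper surface}. The \emph{scar}
is $G=\Pi(\partial P)$, and $d_G(p,q)$ is the infimum of the
$d_S$-lengths of paths in $G$ from $p$ to $q$.
\end{defns}

Two observations follow at once. First, $\Pi$ does not increase
distances. It is thus a continuous surjection from a compact space to a
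Hausdorff space, and so a topological quotient map. Second, a chain from
an interior point must pay to reach $\partial P$ before it can use a
pairing. Interior points are therefore identified with nothing else, and
$\Pi$ maps $\Int(P)$ homeomorphically onto $S\setminus G$.

\begin{defns}[Vertex, singular point]
A point $p\in G$ is a \emph{vertex} unless $\Pi^{-1}(p)$ consists of
exactly two points, neither of them a corner of $P$. It is
\emph{singular} if $\Pi^{-1}(p)$ is infinite or if vertices accumulate at
$p$. The singular points form a closed set $\cV^s$.
\end{defns}

The theorem concerns the natural complex structure on $S\setminus\cV^s$,
whose charts are Euclidean away from the vertices and are given by
$z\mapsto z^{2\pi/\eta}$ at a vertex of total angle $\eta$. Only one
property of this structure will be used: \emph{the map
$\Pi\colon\Int(P)\to S\setminus G$ is conformal}.

\section{The conformal structure on paper surfaces}
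\label{sec:cxstructure}

\subsection{Statement of results}

\begin{defns}[$m(q;r)$, $n(q;r)$]
For $q\in G$ and $r>0$, let $m(q;r)$ be the length (one-dimensional
Lebesgue measure) of $\{x\in\partial P: d_G(q,\Pi(x))<r\}$, and let
$n(q;r)\le\infty$ be the number of points $p\in G$ with $d_G(q,p)=r$.
\end{defns}

\begin{thm}[de Carvalho--Hall]
\label{thm:main}
Let $q$ be an isolated singular point of a paper surface $S$, and suppose
that
\begin{equation}
\label{eq:divergence}
\int_0\frac{\mathrm{d}r}{m(q;r)+r\,n(q;r)}=\infty,
\end{equation}
the integrand being zero where $n(q;r)=\infty$. Then there is exactly one
complex structure on $(S\setminus\cV^s)\cup\{q\}$ which restricts to the
natural one on $S\setminus\cV^s$. Consequently $S$ is a compact Riemann
surface whenever each of its singular points is isolated and
satisfies~\eqref{eq:divergence}.
\end{thm}

\subsection{Collaring of $P$}

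Integrals and derivatives along $\partial P$ are taken with respect to
arc length.

\begin{lem}
\label{lem:collar}
There are constants $\veps,K>0$, depending only on $P$, and an embedding
$c\colon\partial P\times[0,\veps]\to P$ with $c(x,0)=x$, such that
$c(\partial P\times[0,\veps))$ is open in $P$. For each side $e$ of $P$,
the map $c$ takes $e\times[0,\veps]$ diffeomorphically onto a trapezoid,
with
\begin{equation}
\label{eq:collar}
|\partial_x c|+|\partial_t c|\le K
\qquad\text{and}\qquad |\det Dc|\ge \tfrac12 .
\end{equation}
\end{lem}

\begin{proof}
At a corner $v$ of internal angle $2\theta$, let $\nu(v)$ be the vector
of length $1/\sin\theta$ pointing into $P$ along the bisector. Its
component along the inward normal of either side at $v$ is $1$. Extend
$\nu$ affinely along each side, and set $c(x,t)=x+t\,\nu(x)$.

After a rigid motion, a given side $e$ lies in $\R$ and
$\nu(x)=\alpha+\beta x+i$ on it, with $\alpha,\beta$ real. Then
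$\det Dc=1+\beta t$, which is at least $1/2$ for small $\veps$, and
$e\times[0,\veps]$ is mapped diffeomorphically onto a trapezoid with base
$e$. The trapezoids on two sides meeting at $v$ lie on opposite sides of
the bisecting line, and meet only in $c(\{v\}\times[0,\veps])$. Those on
disjoint sides are disjoint for small $\veps$. The trapezoids therefore
fit together to form a collar of $\partial P$. As there are finitely many
of them, the derivatives of $c$ are bounded.
\end{proof}

\subsection{The function $u$ and its level sets}

Fix a point $q\in G$, and write $m(r)=m(q;r)$ and $n(r)=n(q;r)$. Define
$f\colon\partial P\to[0,\veps]$ by
\[
f(x)=\min\{d_G(q,\Pi(x)),\,\veps\}.
\]
An arc of $\partial P$ projects to a path in $G$ of no greater length, so
$f$ is $1$-Lipschitz with respect to arc length. Since $d_G\ge d_S$, it
vanishes exactly on $\Pi^{-1}(q)$.

\begin{defn}[$u$, $D(r)$]
Define $\tu\colon P\to[0,\veps]$ by
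\[
\tu(c(x,t))=\min\{f(x)+t,\,\veps\}
\]
on the collar, and $\tu=\veps$ elsewhere. This function is continuous. It
is constant on the fibers of $\Pi$, because it equals $f$ on
$\partial P$. It therefore descends to a continuous function
$u\colon S\to[0,\veps]$, \emph{whose only zero is $q$}. Write
$D(r)=\{u<r\}$.
\end{defn}

For $0<r<\veps$, the level set $\{u=r\}$ meets $G$ in exactly $n(r)$
points. The rest of it is the image under $\Pi$ of the graph
\[
\gamma_r(x)=c\bigl(x,\,r-f(x)\bigr),\qquad
x\in I_r:=\{x\in\partial P: f(x)<r\}.
\]
Here $I_r$ is a non-empty open subset of $\partial P$ of length $m(r)$,
and $\gamma_r$ is locally Lipschitz, with $|\gamma_r'|\le K$ almost
everywhere by~\eqref{eq:collar}.

\begin{lem}[Length--area inequality]
\label{lem:length-area}
Let $0<r_0\le\veps$, and let $h\colon D(r_0)\setminus G\to\C$ be
injective and holomorphic. For $0<r<r_0$, let $\ell(r)$ be the total
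length of $h(\{u=r\}\setminus G)$. Then
\[
\int_0^{r_0}\frac{\ell(r)^2}{m(r)}\rmd r\;\le\;
2K^2\,\Area h\bigl(D(r_0)\setminus G\bigr).
\]
\end{lem}

\begin{proof}
The map $H=h\circ\Pi$ is injective and holomorphic on the plane open set
$\Omega=\{c(x,t): t>0,\ f(x)+t<r_0\}$, and
$\ell(r)=\int_{I_r}|(H\circ\gamma_r)'|\rmd x$. By the Cauchy--Schwarz
inequality,
\[
\frac{\ell(r)^2}{m(r)}\le
K^2\int_{I_r}\bigl|H'\bigl(c(x,r-f(x))\bigr)\bigr|^2\rmd x .
\]
Integrate over $0<r<r_0$, reverse the order of integration, and
substitute $t=r-f(x)$. Since $|\det Dc|\ge1/2$, this gives
\[
\int_0^{r_0}\frac{\ell(r)^2}{m(r)}\rmd r
\le K^2\iint_{c^{-1}(\Omega)}|H'(c(x,t))|^2\rmd t\rmd x
\le 2K^2\iint_\Omega|H'|^2 ,
\]
and the last integral is the area of $H(\Omega)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:proof}

Choose an open topological disk $U\subset S$ which contains $q$ and no
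other singular point. By Theorem~\ref{thm:annulus} there is a conformal
isomorphism
\[
h\colon U\setminus\{q\}\to\{a<|z|<b\}.
\]
Being a homeomorphism, $h$ matches the two ends of its domain with those
of its image. After replacing $h$ by $1/h$ if necessary, it may be
assumed that
\begin{equation}
\label{eq:end}
p\to q\quad\text{if and only if}\quad |h(p)|\to a .
\end{equation}

Suppose that $a>0$. Pick $b'\in(a,b)$, so that
$V=\{q\}\cup\{|h|<b'\}$ is an open neighborhood of $q$. Let $r_0>0$ be
the minimum of $u$ on the compact set $S\setminus V$. Then
$D(r_0)\subset V$, and so $h(D(r_0)\setminus G)$ has finite area.

Let $0<r<r_0$. On each radial segment
$\{\rho e^{i\theta}: a<\rho\le b'\}$, the continuous function
$u\circ h^{-1}$ tends to $0$ at the inner end and is at least $r_0$ at
the outer end, so it takes the value $r$. The radial projection
$z\mapsto az/|z|$ therefore maps $h(\{u=r\})$ onto the circle $|z|=a$. If
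$n(r)$ is finite, the projection of $h(\{u=r\}\setminus G)$ misses only
finitely many points of this circle. Since the projection does not
increase lengths in $|z|\ge a$,
\begin{equation}
\label{eq:long}
\ell(r)\ge 2\pi a\qquad\text{whenever } n(r)<\infty .
\end{equation}
The radii with $n(r)=\infty$ contribute nothing to the integral
in~\eqref{eq:divergence}, so Lemma~\ref{lem:length-area} gives
\[
(2\pi a)^2\int_0^{r_0}\frac{\mathrm{d}r}{m(r)+r\,n(r)}
\;\le\;\int_0^{r_0}\frac{\ell(r)^2}{m(r)}\rmd r\;<\;\infty ,
\]
a contradiction.

Hence $a=0$. By~\eqref{eq:end}, setting $h(q)=0$ makes $h$ a
homeomorphism from $U$ onto $\{|z|<b\}$. It is conformal away from $q$,
and so is the required chart. Given any other such chart, the transition
map between the two is a homeomorphism which is holomorphic except
possibly at one point. It is holomorphic there too by Riemann's theorem,
and the extension is unique. Finally, if every singular point is isolated
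and satisfies~\eqref{eq:divergence}, adding one chart at each gives a
holomorphic atlas on the compact surface $S$. \qed

\section{Modulus of continuity}
\label{sec:modcont}

This section is not needed for Theorem~\ref{thm:main}. The notation of
Section~\ref{sec:cxstructure} is retained.

\subsection{Removing the term $r\,n(q;r)$}

Let $N(r)=\#f^{-1}(r)$, so that $n(r)\le N(r)$ for $0<r<\veps$. Since $f$
is $1$-Lipschitz, Theorem~\ref{thm:banach}, applied on each component of
$\{f<R\}$, gives
\begin{equation}
\label{eq:indicatrix}
\int_0^R N(r)\rmd r\le m(R)\qquad(0<R\le\veps).
\end{equation}
In particular $n(r)$ is finite for almost every $r\in(0,\veps)$.
Thus~\eqref{eq:long} holds almost everywhere, and the proof in
Section~\ref{subsec:proof} yields the following statement, which is noted
in~\cite{dCH} for $\infty$-od singularities.

\begin{cor}
\label{cor:m-only}
Theorem~\ref{thm:main} remains true with~\eqref{eq:divergence} replaced
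by
\[
\int_0\frac{\mathrm{d}r}{m(q;r)}=\infty .
\]
\end{cor}

\begin{rmk}
This condition is easier to check than~\eqref{eq:divergence}, but is in
fact equivalent to it. For $4r\le\veps$, \eqref{eq:indicatrix} gives
$\int_r^{2r}(m(s)+sN(s))\rmd s\le 3r\,m(2r)$. By Cauchy--Schwarz,
\[
\int_r^{2r}\frac{\mathrm{d}s}{m(s)+s\,n(s)}\ge\frac{r}{3\,m(2r)}
\ge\frac16\int_{2r}^{4r}\frac{\mathrm{d}s}{m(s)} .
\]
Summing over dyadic $r$ proves one implication, and the other is trivial.
\end{rmk}

\subsection{Modulus of continuity at a point}

The estimate below has the same form as the one in Section~6.1
of~\cite{dCH}, with different constants. It applies to any chart at $q$
with values in the unit disk $\D$, once $r_0$ is so small that $D(r_0)$
lies in the domain of the chart. The differential inequality in the proof
is the one familiar from Morrey's work on Dirichlet growth~\cite{Mo}.

\begin{thm}
\label{thm:modcont}
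Let $q\in G$ and $0<r_0\le\veps$, and let $h\colon D(r_0)\to\D$ be
continuous, injective, and holomorphic off $G$. If $p\in S$ satisfies
$0<2K d_S(q,p)<r_0$, then $p\in D(r_0)$ and
\[
|h(p)-h(q)|\le
4\exp\left(-\frac{1}{4\pi K^2}\int_{2Kd_S(q,p)}^{r_0}
\frac{\mathrm{d}s}{m(q;s)}\right).
\]
\end{thm}

\begin{proof}
By~\eqref{eq:collar}, the coordinates $x,t$ on each trapezoid satisfy
$|\nabla x|+|\nabla t|\le 2K$. Hence $\tu$ is $2K$-Lipschitz on each
trapezoid, and so on $(P,d_P)$. It takes equal values at paired points,
so summing along chains gives $u(p)\le 2K d_S(q,p)$. Put
\[
\delta(r)=\diam h(D(r)),\qquad
J(r)=\int_r^{r_0}\frac{\mathrm{d}s}{m(s)},\qquad
\lambda=\frac1{2\pi K^2}.
\]
It suffices to show that $\delta(r)\le 4e^{-\lambda J(r)/2}$ for
$0<r<r_0$, and then to let $r$ decrease to $2Kd_S(q,p)$.

The set $D(r)$ is path connected: each of its points can be joined to $q$
within $D(r)$ by decreasing $t$ to $0$ and then following a path in $G$
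of length less than $r$. By invariance of domain, $h(D(r))$ is therefore
a bounded plane domain. It lies in the compact set $h(\{u\le r\})$, so
its boundary lies in $h(\{u=r\})$. The orthogonal projection of this
domain to any line is an interval, and is contained in the projection of
its boundary. Hence $\delta(r)\le\ell(r)$ whenever $n(r)$ is finite, and
so for almost every $r$.

Let $F(r)=\int_0^r\delta(s)^2\rmd s/m(s)$. By
Lemma~\ref{lem:length-area}, for $0<r\le r_0$,
\[
F(r)\le 2K^2\Area h(D(r))\le\lambda^{-1}\min\{\delta(r)^2,1\}.
\]
Thus $F$ is positive and absolutely continuous, with
$F'=\delta^2/m\ge\lambda F/m$ almost everywhere. Integrating from $r$ to
$r_0$ gives $\lambda F(r)\le e^{-\lambda J(r)}$.

If $\lambda J(r)\ge1$, choose $r'\in(r,r_0]$ with
$\lambda\int_r^{r'}\mathrm{d}s/m(s)=1$. Since $\delta$ is non-decreasing,
\[
\delta(r)^2\le\lambda F(r')\le e^{1-\lambda J(r)} .
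\]
If $\lambda J(r)<1$, then $\delta(r)^2\le4\le 4e^{1-\lambda J(r)}$. In
both cases $\delta(r)\le 2\sqrt e\;e^{-\lambda J(r)/2}$, and
$2\sqrt e<4$.
\end{proof}

\end{document}
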